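\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Disconnected sublevel sets]{Disconnected sublevel sets for $k$-Hessian equations in convex domains}
\author{Claude}
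\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq3$ we construct smooth uniformly convex domains in $\R^n$ on which the solution of $\sigma_k(D^2u)=1$ with zero boundary values has arbitrarily many local minima and a sublevel set with arbitrarily many components. The construction works for all $n>k$ when $k\geq 7$, and for all large $n$ when $3\leq k\leq 6$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth bounded domain $\Omega\subset\R^n$ is {\it uniformly convex} if the principal curvatures of its boundary are positive. On such a domain we study the sublevel sets of the solution to
\begin{equation}\label{main}
\left\{
\begin{aligned}
\sigma_k(D^2u)&=1&&\mbox{in $\Omega$,}\\
u&=0&&\mbox{on $\partial\Omega$,}
\end{aligned}
\right.
\end{equation}
where $\sigma_k(D^2u)$ is the sum of the principal $k\times k$ minors of the Hessian. A basic problem is to decide how much of the shape of $\Omega$ is passed on to $u$. One may hope for convexity of a transform of $u$, or for convexity of its sublevel sets. A much weaker expectation is the following.

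\begin{question}\label{question}
Does the solution of \eqref{main} have only one critical point? Are its sublevel sets at least connected?
\end{question}

For $k=n$ the solution is strictly convex, so the answer is yes. For $k=1$ the function $-\sqrt{-u}$ is strictly convex, by Makar-Limanov \cite{ML}, Kennington \cite{Ken} and Korevaar-Lewis \cite{KL}. The same is true for $k=2$. This was proved for $n=3$ by Ma-Xu \cite{MX}, see also Salani \cite{Sal12}, and recently in all dimensions by Li-Ma-Qiu-Salani \cite{LMQS}. For the homogeneous equation $\sigma_k(D^2u)=0$ in a convex ring, the level sets are convex for every $k$; see Zhang-Zhou \cite{ZZ} and the references there.

There are also several examples of non-convex level sets. X.-J. Wang \cite{W} found one for the mean curvature equation, and Hamel-Nadirashvili-Sire \cite{HNS} and Zhang \cite{Z1} found them for semilinear equations. For $\sigma_k(D^2u)=1$, Wang-Xiao \cite{WX} constructed examples in convex rings when $n\geq2k$, and Wang-Wang-Wang \cite{WWW} treated exterior domains. The work closest to ours is \cite{LMQS}, where a solution of \eqref{main} with a non-convex sublevel set is constructed for $(k,n)=(3,4)$.

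A non-convex sublevel set does not settle Question \ref{question}. For instance, the stable planar solutions in \cite{Z1} have non-convex level sets, and yet they have exactly one critical point by the theorem of Cabr\'e-Chanillo \cite{CC}. Solutions of \eqref{main} with many critical points are known for $k=1$ on domains that are nearly convex, see Gladiali-Grossi \cite{GG}, but we know of no earlier example, for any $k$, on a convex domain. In this paper we show that the answer to Question \ref{question} is negative for every $k\geq3$.

We first fix the class of solutions.

\begin{defin}
A $C^2$ function $u$ is {\it admissible} if $\sigma_j(D^2u)>0$ everywhere for $j=1,\dots,k$.
\end{defin}

By Caffarelli-Nirenberg-Spruck \cite{CNS}, problem \eqref{main} has a unique admissible solution $u\in C^\infty(\ol\Omega)$ on every smooth bounded uniformly convex domain. We prove the following.

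\begin{theorem}\label{thm}
For every $k\geq3$ there is an integer $N_k\geq k$, equal to $k$ when $k\geq7$, with the following property. Let $n>N_k$, and let $\Sigma\subset\R^{n-N_k}$ be the closure of any nonempty bounded open set with smooth boundary. Then there are a smooth bounded uniformly convex domain $\Omega\subset\R^n$ and a number $L<0$ such that, for the admissible solution $u$ of \eqref{main}, the set $\{u\leq L\}$ retracts onto a subset homeomorphic to $\Sigma$.

In particular, a sublevel set of $u$ can have arbitrarily many components, and $u$ can have arbitrarily many local minima.
\end{theorem}

\begin{remark}
By the results quoted above, the conditions $k\geq3$ and $n>k$ are necessary. Question \ref{question} is therefore answered for all but finitely many pairs $(k,n)$. We do not know the answer when $3\leq k\leq6$ and $k<n\leq N_k$, and we have not computed $N_k$ for these four values of $k$.

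For $k\geq7$ the theorem shows that the Betti numbers $b_0,\dots,b_{n-k-1}$ of a sublevel set can all be arbitrarily large. This range is optimal. Indeed, the Hessian of an admissible function has at least $k$ positive eigenvalues. By Morse theory, $\ol\Omega$ is obtained from a regular sublevel set by attaching cells of dimension at most $n-k$. Since $\ol\Omega$ is contractible, the sublevel set has no homology in degrees $j\geq n-k$.
\end{remark}

Our examples rest on the failure of a Brunn-Minkowski inequality. This failure already occurs for the Monge-Amp\`ere operator, whose eigenvalue does satisfy such an inequality \cite{Sal05}.

\begin{corollary}\label{cor}
Let $k\geq7$. For $K\subset\R^k$, let $u_K$ be the convex solution of $\det D^2u=1$ in $K$ with zero boundary values. There are smooth uniformly convex domains $K,K'$ such that
\[\|u_{(K+K')/2}\|_\infty<\min\{\|u_K\|_\infty,\|u_{K'}\|_\infty\}.\]
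\end{corollary}

This does not decide the Brunn-Minkowski inequalities for the $k$-Hessian eigenvalue and torsional rigidity when $3\leq k\leq n-1$.

As in \cite{W, Z1}, see also the survey \cite{Z2}, we stretch a convex domain and compare the solution with the solutions on its cross sections. The new difficulty is to find a convex family of cross sections along which the {\it depth} $\max(-u)$ is a strictly convex function. We use sections with a nearly conical tip, and perturb the tip at high frequency. The second variation of the depth then contains a term with the sign predicted by the Brunn-Minkowski inequality, and a second term involving the Hessian of the harmonic measure of the linearized equation. The second term wins if the harmonic measure is sufficiently concentrated. In Section \ref{s2} we set up the second variation. We prove the required concentration for $k\geq7$ in Section \ref{s3}, and for large $n$ in Section \ref{s4}. Theorem \ref{thm} is proved in Section \ref{s5}. The passage from a degenerate Monge-Amp\`ere problem to a Grushin type operator by a partial Legendre transform is well known, see for example \cite{DS, JX}.

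\section{The reduced equation}\label{s2}

Throughout the paper $d=k-1\geq2$, $\ell\geq1$, $x\in\R^\ell$ and $y,\eta\in\R^d$.

\subsection{The partial Legendre transform}
On a domain that is very thin in the $y$ directions, the leading part of $\sigma_k(D^2U)$ is the sum of the minors that contain all the $y$ variables,
\[\cE[U]=\sum_{i=1}^\ell\det D^2_{(x_i,y)}U.\]
Let $V(x,\eta)$ be uniformly convex in $\eta$, and put $U(x,y)=\sup_\eta(y\cdot\eta-V)$. At $y=D_\eta V$ we have $DU=(-D_xV,\eta)$. If $\Xi$ is the image of $(X,\zeta)$ under the differential of $(x,\eta)\mapsto(x,y)$, it follows that
\begin{equation}\label{leg}
-U=V-\eta\cdot D_\eta V,\qquad D^2U(\Xi,\Xi)=-D_x^2V(X,X)+D^2_\eta V(\zeta,\zeta).
\end{equation}
Thus $D_y^2U=(D_\eta^2V)^{-1}$, its Schur complement in $D^2U$ is $-D_x^2V$, and
\begin{equation}\label{red}
\cE[U]=-\Delta_xV/\det D_\eta^2V.
\end{equation}
We shall perturb solutions of $\cE[U]=1$ that are quadratic in $y$.

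\begin{defin}\label{model}
A {\it model} consists of a smooth bounded domain $\cD\subset\R^\ell$ and smooth functions $c,m_1,\dots,m_d$ on a neighborhood of $\ol\cD$ with the following properties.
\begin{enumerate}[(i)]
\item $m_i>0$, $\Delta m_i=0$, and $-\Delta c=f:=m_1\cdots m_d$.
\item $c>0$ in $\cD$, while $c=0$ and $Dc\neq0$ on $\partial\cD$. The maximum of $c$ is attained at a single point $x_0$, and $D^2c(x_0)<0$.
\item Put
\[v=c+\tfrac12\sum m_i\eta_i^2,\quad g=c-\tfrac12\sum m_i\eta_i^2,\quad \cO=\{(x,\eta):x\in\cD,\ g>0\}.\]
Then $\cB(X,\zeta)=-D_x^2v(X,X)+\sum m_i\zeta_i^2$ is positive definite on every tangent space of $\partial\cO$.
\end{enumerate}
\end{defin}

The transform of $v$ is $U_0=\frac12\sum y_i^2/m_i-c$, and $\cE[U_0]=1$. By \eqref{leg}, condition (iii) says that $\{U_0<0\}$ is uniformly convex. In particular its projection $\cD$ is convex.

\subsection{The second variation of the depth}
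The linearization of $\Delta_xV+\det D^2_\eta V$ at $v$ is the symmetric operator
\[\cL=\Delta_x+\sum_i\frac f{m_i}\,\partial^2_{\eta_i},\qquad\mbox{and}\quad\cL g=-kf.\]
Let $w\in C^\infty(\ol\cO)$ solve $\cL w=0$. We write $\dot g=w-\eta\cdot D_\eta w$ and define
\begin{align}
F[w]&=\sum_{i\neq j}\frac f{m_im_j}\big(w_{\eta_i\eta_i}w_{\eta_j\eta_j}-w_{\eta_i\eta_j}^2\big)&&\mbox{in $\ol\cO$},\label{F}\\
b[w]&=\min\big\{\cB(X,\zeta)-2D_xw\cdot X:\ Dg\cdot(X,\zeta)=-\dot g\big\}&&\mbox{on $\partial\cO$}.\label{b}
\end{align}
By (iii), $b[w]$ is a quadratic form in $(\dot g,D_xw)$ with smooth coefficients. Let $z=z[w]$ solve
\begin{equation}\label{z}
\cL z=-F[w]\ \mbox{ in $\cO$},\qquad z=b[w]\ \mbox{ on $\partial\cO$}.
\end{equation}
As we will see in Section \ref{s5}, the equation in \eqref{z} makes $v+tw+\frac12t^2z$ a solution to second order in $t$, and the boundary condition makes the corresponding domains a convex family to the same order. Put $Y_0=(x_0,0)$ and
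\[Q[w]=z[w](Y_0).\]
The {\it index} of the model is the supremum of the dimensions of the spaces of solutions $w$ on which $Q$ is positive definite.

For complex $w$ we define $F$, $b$ and $Q$ by adding their values on $\re w$ and $\im w$. A real quadratic form and its Hermitian extension have the same signature, so complex spaces may be used to bound the index from below.

\subsection{Green's function}
Let $G>0$ be the Green's function of $-\cL$ in $\cO$ with pole $Y_0$, let $\omega$ be the harmonic measure at $Y_0$, and put $\Pi=G/g$. Then
\begin{equation}\label{green}
\int_\cO G\,\cL\Phi=\int_{\partial\cO}\Phi\,d\omega-\Phi(Y_0),\qquad d\omega=\Pi Z\,\frac{dS}{|Dg|},
\end{equation}
for smooth $\Phi$, where $Z=|D_xg|^2+f\sum m_i\eta_i^2$. In particular
\begin{equation}\label{Q}
Q[w]=\int_\cO G\,F[w]+\int_{\partial\cO}b[w]\,d\omega.
\end{equation}

\begin{lemma}{\textbf{[Bounds on $G$]}}\label{Gbound}
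Let $B$ be a ball centered at $Y_0$ with $\ol{2B}\subset\cO$. Then $\int_BG\leq C$, and $\Pi\leq C$ in $\ol\cO\setminus B$. Here $C$ depends only on the dimensions, the radius of $B$, and positive upper and lower bounds for $g,m_1,\dots,m_d$ on $2B$.
\end{lemma}
\begin{proof}
Taking $\Phi=g$ in \eqref{green} gives $k\int fG=g(Y_0)$. Hence $\int_{2B}G\leq C$, and $G\leq Cg$ on $\partial B$ by the Harnack inequality. Since $\cL g<0$, the maximum principle extends this bound to $\cO\setminus B$.
\end{proof}

In the next two sections the models depend on a small parameter $\e$, and Lemma \ref{Gbound} holds uniformly in $\e$.

\section{Models of large index when $k\geq7$}\label{s3}

In this section we prove the following.

\begin{proposition}\label{p3}
If $d\geq6$ and $\ell=1$, there are models of arbitrarily large index.
\end{proposition}

For small $\e>0$ we take
\[m_1=\dots=m_d=x,\qquad c=x-\frac{x^{d+2}}{(d+1)(d+2)}-\e,\qquad\cD=\{x>0:c>0\}.\]
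This is a model, because $\cB=x^dX^2+x|\zeta|^2$. We have $x_0^{d+1}=d+1$ and
\[\cL=\partial_x^2+x^{d-1}\Delta_\eta,\qquad g=x\Big(q-\frac{x^{d+1}}{(d+1)(d+2)}\Big)-\e,\qquad q:=1-\frac{|\eta|^2}2.\]
As $\e\to0$, the domains $\cO$ increase to a domain $\cO_0$. Its boundary consists of a flat part in $\{x=0\}$ and a curved part $\Gamma\subset\{x>0\}$. The flat part corresponds to a conical point of $\{U_0<0\}$. We fix a sequence $\e\to0$ along which $\omega$ converges weakly to a probability measure $\omega_0$ on $\partial\cO_0$. We write $s=1/(d+1)$ and $\Delta'=\sum_{i\geq2}\partial^2_{\eta_i}$.

\subsection{The harmonic measure at the tip}

\begin{lemma}{\textbf{[Concentration of $\omega_0$]}}\label{conc3}
On $\{x=0,\ |\eta|<1\}$ we have $d\omega_0=P\,d\eta$, where $P$ is smooth and
\[-\Delta'P(0)\geq\tfrac14(d-1)(d^2+d+2)P(0)>0.\]
\end{lemma}
\begin{proof}
By Caffarelli-Silvestre \cite{CS}, the Poisson kernel of $\cL$ in $\{x>0\}$ is
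\[K(x,\eta)=C_d\,xR^{-d-2s},\qquad R^2=4s^2x^{d+1}+|\eta|^2.\]
That is, for $\phi\in C_c(\R^d)$ the convolution $K*\phi$ in $\eta$ solves $\cL(K*\phi)=0$ and extends continuously to $x=0$ with values $\phi$. By \eqref{green}, its integral against $\omega_0$ is its value at $Y_0$. Taking $\phi$ supported in the unit ball, we obtain the smooth density
\begin{equation}\label{P}
P(\eta)=K(x_0,\eta)-\int_\Gamma K(x,\eta-\tilde\eta)\,d\omega_0(x,\tilde\eta).
\end{equation}
On $\Gamma$ we have $R^2\geq2$, while $R^2(Y_0)=4s<2$. Since $\cL x=0$, we also have $\int x\,d\omega_0=x_0$. Therefore $P(0)>0$. Next, a direct computation gives
\[-\Delta'K\leq(d-1)(d+2s)R^{-2}K,\]
with equality at $\eta=0$. So, with $\Lambda=(d-1)(d+2s)/(4s)$, the function $-\Delta'K-\Lambda K$ vanishes at $Y_0$ and is nonpositive on $\Gamma$. Now \eqref{P} gives $-\Delta'P(0)\geq\Lambda P(0)$, which is the claim.
\end{proof}

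\subsection{High frequency perturbations}
Let $E(\xi)$ be the solution of $E''=\xi^{d-1}E$ with $E(0)=1$ that decays as $\xi\to+\infty$, and let $\gamma=-E'(0)$. Multiplying the equation by $E$ and by $\xi E'$ and integrating over $(0,\infty)$, we get $\int(E'^2+\xi^{d-1}E^2)=\gamma$ and $\int E'^2=d\int\xi^{d-1}E^2$. Hence $\gamma>0$, and the decaying solution $\Theta$ of $\Theta''=\xi^{d-2}E^2$ satisfies
\begin{equation}\label{Theta}
\Theta(0)=\int_0^\infty\xi^{d-1}E^2\,d\xi=s\gamma.
\end{equation}
For a complex function $A\in C_c^\infty(\{|\eta|<1\})$ and $\lambda\geq1$, we define a solution of $\cL w=0$ by
\[w(x,\eta)=(2\pi)^{-d}\int e^{i\theta\cdot\eta}E(|\theta|^{2s}x)\hat A(\theta-\lambda e_1)\,d\theta.\]

\begin{lemma}{\textbf{[Asymptotics of $Q$]}}\label{as3}
Let
\[H=-s\Delta'P-2P/q-\operatorname{div}(\eta P/q)+2s\,\partial_{\eta_1}(\eta_1P/q).\]
Then
\[\limsup_{\e\to0}\Big|Q[w]-\gamma\lambda^{2s}\int H|A|^2\,d\eta\Big|\leq C,\]
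where $C$ is independent of $\lambda$. This holds uniformly for $A$ in a bounded subset of a finite dimensional space.
\end{lemma}
\begin{proof}
Put $\xi=\lambda^{2s}x$. We expand $E(|\theta|^{2s}x)$ about $\theta=\lambda e_1$ and use the rapid decay of $\hat A$. For every $J$ this gives, on $\ol\cO_0$,
\begin{equation}\label{exp}
\begin{aligned}
w=e^{i\lambda\eta_1}\Big(AE(\xi)&-\frac{2si}\lambda A_{\eta_1}\xi E'(\xi)\\
&+\sum_{2\leq|\alpha|<J}\lambda^{-|\alpha|}E_\alpha(\xi)\partial^\alpha A\Big)+O(\lambda^{-J}).
\end{aligned}
\end{equation}
The $E_\alpha$ are smooth and rapidly decaying, and the remainder is $O(\lambda^{2-J})$ in $C^2$. All error terms below are uniform in $\e$.

We begin with the interior term in \eqref{Q}. Only the pairs in \eqref{F} that contain the index $1$ contribute at order $\lambda^2$. Since $2\re(A\bar A_{\eta_j\eta_j})+2|A_{\eta_j}|^2=\partial^2_{\eta_j}|A|^2$, we get
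\[F[w]=x^{d-2}\Big(-\lambda^2E(\xi)^2\Delta'|A|^2+O(\lambda)(1+\xi)^{-d-1}\Big)+O(1).\]
The leading term is $\Phi_{xx}$, where $\Phi=-\lambda^{2s}\Theta(\xi)\Delta'|A|^2$. By Lemma \ref{Gbound} we have $G\leq Cx$ outside $B$, so
\[\int_\cO G\,|F[w]-\cL\Phi|\leq C(\lambda^{1-2sd}+\lambda^{2s-2}+1)\leq C.\]
It follows from \eqref{green} that $\int GF[w]=\int\Phi\,d\omega+O(1)$.

We turn to the boundary term. Carrying out the minimization in \eqref{b}, we find
\[Z\,b[w]=x^d|\dot g|^2+2g_x\re(\dot g\,\bar w_x)-x|\eta|^2|w_x|^2,\qquad Z=g_x^2+x^{d+1}|\eta|^2.\]
These expressions do not involve $\e$, and we use them to define $b[w]$ wherever $Z>0$. Let $\chi$ be a cutoff function that equals $1$ near $\{0\}\times\operatorname{supp}A$ and is supported in $\{x<1/2,\ |\eta|<1\}$, where $g_x>0$. On the support of $1-\chi$, both $w$ and $Dw$ are $O(1)$ by \eqref{exp}. Moreover,
\[\int_{\partial\cO}(x+|g_x|)\frac{dS}{|Dg|}\leq C.\]
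Indeed, in polar coordinates for $\eta$ the measure $x\,dS/|Dg|$ is $|\eta|^{d-2}dx$ times the measure on the unit sphere, and each line in the $x$ direction meets $\partial\cO$ at most twice. Since $\Pi\leq C$, we get $\int(1-\chi)b[w]\,d\omega=O(1)$, and so
\[Q[w]=\int(\chi b[w]+\Phi)\,d\omega+O(1).\]
The integrand is continuous on $\ol\cO_0$, is independent of $\e$, and is $O(1)$ on $\Gamma$. Thus the integral converges to $\int(\chi b[w]+\Phi)(0,\eta)P\,d\eta+O(1)$.

At $x=0$ we have $b[w]=2\re(\dot g\,\bar w_x)/q$, where
\begin{align*}
\dot g&=e^{i\lambda\eta_1}(A-\eta\cdot DA-i\lambda\eta_1A),\\
w_x&=-\gamma\lambda^{2s}e^{i\lambda\eta_1}\big(A-2si\lambda^{-1}A_{\eta_1}+O(\lambda^{-2})\big).
\end{align*}
Together with \eqref{Theta}, this shows that at $x=0$
\[\chi b[w]+\Phi=-\gamma\lambda^{2s}\Big(\frac{2|A|^2-\eta\cdot D|A|^2+2s\eta_1\partial_{\eta_1}|A|^2}q+s\Delta'|A|^2\Big)+O(1).\]
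We multiply by $P$ and integrate by parts to finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
By Lemma \ref{conc3},
\[(d+1)H(0)=-\Delta'P(0)-d(d+3)P(0)\geq\tfrac14(d^3-4d^2-11d-2)P(0).\]
The cubic equals $4$ at $d=6$ and increases for $d\geq6$, so $H>0$ near the origin. Take any finite dimensional space of functions $A$ supported there. By Lemma \ref{as3}, $Q$ is positive definite on the corresponding solutions if we choose first $\lambda$ large and then $\e$ small.
\end{proof}

\section{Models of large index in high dimensions}\label{s4}

For small $d$ the estimate in Lemma \ref{conc3} is too weak. In this section we obtain a stronger concentration by taking $\ell$ large.

\begin{proposition}\label{p4}
For every $d\geq2$ there is an $\ell$ for which there are models of arbitrarily large index.
\end{proposition}

We write $x=(x_1,x')$ and $\eta=(\eta_1,\eta')$, and in this section
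\[q=1-\eta_1^2/2,\qquad\kappa=\e^{3/4},\qquad\rho=\e^{1/10}.\]
Unless we say otherwise, constants may depend on every parameter except $\e$, and $\e$ is small.

\subsection{Construction of the model}
The model will be close to a cylinder in the $x'$ directions. We bend it with curvature $\kappa$, so that a perturbation can be localized in $x'$ at a small cost in $b[w]$.

Let $\Psi$ be the holomorphic function on $\{|\im\mathsf z|<4\}$ with $\Psi'''=(1+\mathsf z^2/16)^{-1}$ and $\Psi(0)=\Psi'(0)=\Psi''(0)=0$. For $0\leq x_1\leq3$ put
\[h=\sum_{j=2}^\ell\im\Psi(x_j+ix_1),\qquad\psi=h_{x_1},\qquad\phi(x')=\tfrac12|x'|^2-\psi(0,x').\]
The functions $h$ and $\psi$ are harmonic and even in $x'$, and $h=\psi_{x_1}=0$ at $x_1=0$. Both $D\psi$ and $D^2\psi$ are bounded. Since $\re\Psi'''>0$, both $\psi$ and $h$ are convex in $x'$. Finally $\psi(0,x')\geq0$, $\phi\geq0$, $\phi(0)=0$, $|D\phi|\leq C|x'|^3$, and $\phi\to\infty$ as $|x'|\to\infty$.

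We take $m_1=m$ and $m_2=\dots=m_d=1$, where
\begin{align*}
m&=x_1-\kappa\psi,\\
c&=x_1-\frac{x_1^3}6-\e-\frac\kappa2\big(|x'|^2-(\ell-1)x_1^2\big)+\kappa\Big(\frac{x_1}2-2\Big)h,
\end{align*}
and $\cD=\{0<x_1<3,\ c>0\}$. Then $\Delta m=0$, $-\Delta c=m$, and
\[\cL=\Delta_x+\partial_{\eta_1}^2+m\Delta_{\eta'}.\]
We have $c<0$ for $x_1=0$, for $x_1=3$, and for $|x'|\geq C\kappa^{-1/2}$. Since $c$ is even in $x'$ and $D^2_{x'}c\leq-\kappa I$, its critical points lie on $x'=0$. There is exactly one of them. It is a nondegenerate maximum, and it tends to $(\sqrt2,0)$. This proves (ii) of Definition \ref{model}.

Next,
\begin{equation}\label{mc}
m-c=\e+\kappa\phi+\tfrac16x_1^3+\kappa R,
\end{equation}
where $R=(2-\frac{x_1}2)h-\psi+\psi(0,x')-\frac{\ell-1}2x_1^2$ vanishes at $x_1=0$ and satisfies $R\geq-Cx_1^2$. As $\frac16x_1^3-C\kappa x_1^2\geq-C\kappa^3$, we get $m-c\geq\e/2+\kappa\phi$. Since $g=qm-(m-c)-|\eta'|^2/2$, it follows that
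\begin{equation}\label{qm}
0\leq c\leq m,\qquad 0<q\leq1,\qquad qm\geq\tfrac12(\e+|\eta'|^2)+\kappa\phi\qquad\mbox{on $\ol\cO$}.
\end{equation}
In particular $m\geq\e/2$, which completes (i).

On $\ol\cO$ we have $D_{x'}^2v\leq-\kappa I$, $|D_{x'}D_xv|\leq C\kappa$ and $\Delta_xv=-m$. Therefore
\begin{equation}\label{hess}
-D_x^2v(X,X)\geq(m-C_1\kappa)X_1^2+\tfrac\kappa2|X'|^2.
\end{equation}
Let $T=\ol\cO\cap\{m\leq(C_1+1)\kappa\}$. Outside $T$, \eqref{hess} shows that $\cB$ is positive definite and that
\begin{equation}\label{bout}
b[w]\geq-2\kappa^{-1}|D_xw|^2\qquad\mbox{on $\partial\cO\setminus T$}.
\end{equation}
In $T$, \eqref{qm} gives $|x'|\leq C$, $x_1\leq C\kappa$ and $q\geq\e^{1/4}/C$. There we use $(m,x')$ as coordinates, and denote the corresponding derivatives by $\partial_m$ and $\partial'$. By \eqref{mc},
\begin{equation}\label{dg}
\partial_mg=q+O(\kappa)=(1+o(1))q,\qquad|\partial'g|\leq C\kappa(|x'|^3+\kappa)\qquad\mbox{in $T$}.
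\end{equation}

\begin{lemma}{\textbf{[Convexity near the tip]}}\label{tip}
Condition (iii) holds on $\partial\cO\cap T$, and on this set
\[b[w]\geq-\frac{4|\dot g||\partial_mw|}q-\frac{16m(\partial_mw)^2}{q^2}-\frac{C\kappa\dot g^2}{q^2}-\frac C\kappa\Big(|\partial'w|^2+\frac{|\partial'g|^2(\partial_mw)^2}{q^2}\Big).\]
\end{lemma}
\begin{proof}
Let $Dg\cdot(X,\zeta)=-\dot g$. Write $X=X^m\partial_m+X'\cdot\partial'$ and $M=\sum m_i\zeta_i^2$. On $\partial\cO$ we have $\sum m_i\eta_i^2=2c\leq2m$, so $|D_\eta g\cdot\zeta|\leq\sqrt{2mM}$. By \eqref{dg},
\begin{equation}\label{Xm}
|X^m|\leq\frac2q\big(|\dot g|+\sqrt{2mM}+|\partial'g||X'|\big).
\end{equation}
Also $|X_1|\leq2|X^m|+C\kappa|X'|$. Since $\kappa m/q^2$ and $|\partial'g|^2/q^2$ are $O(\e)$, \eqref{hess} gives
\[\cB(X,\zeta)\geq\tfrac12M+\tfrac\kappa4|X'|^2-C\kappa\dot g^2/q^2.\]
For $\dot g=0$, this and \eqref{Xm} prove (iii). In general we subtract $2(X^m\partial_mw+X'\cdot\partial'w)$, use \eqref{Xm} again, and minimize over $M$ and $|X'|$.
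\end{proof}

\subsection{The harmonic measure at the tip}

\begin{lemma}{\textbf{[Convergence and concentration of $\Pi$]}}\label{conc4}
There is a bounded function $\Pi_0\geq0$ on $(-\sqrt2,\sqrt2)$ such that $\Pi(Y_\e)\to\Pi_0(\eta_1)$ whenever $Y_\e\in\ol\cO$ tends, as $\e\to0$, to the point with $x=0$ and $\eta=(\eta_1,0)$. Moreover $\int q\Pi_0\,d\eta_1>0$, and
\[\lim_{\ell\to\infty}\frac{\int\eta_1^2\,q\Pi_0\,d\eta_1}{\int q\Pi_0\,d\eta_1}=0.\]
\end{lemma}
\begin{proof}
Step 1. Interior convergence. As $\e\to0$, $g$ tends to $g_0=qx_1-x_1^3/6-|\eta'|^2/2$, and $\cO$ tends to the product of $\cS=\{(x_1,\eta):x_1>0,\ g_0>0\}$ with $\R^{\ell-1}$. Let $p_\tau(x_1,\eta)$ be the Dirichlet heat kernel of $\partial_{x_1}^2+\partial_{\eta_1}^2+x_1\Delta_{\eta'}$ in $\cS$, with pole $(\sqrt2,0)$. The minimal Green's function of the product is
\[G_0=\int_0^\infty(4\pi\tau)^{-(\ell-1)/2}e^{-|x'|^2/4\tau}p_\tau(x_1,\eta)\,d\tau.\]
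By Lemma \ref{Gbound}, every subsequential limit of $G$ is a fundamental solution that is bounded by $Cg_0$ away from the pole. Its difference with $G_0$ is a bounded solution with zero boundary values. This difference vanishes, by comparison with small multiples of the supersolution $|x'|^2+\ell(9-x_1^2)$. So $G\to G_0$ locally uniformly away from the pole.

Step 2. Convergence at the tip. We follow Krylov's proof of the boundary Harnack inequality \cite{Kry}, in boxes adapted to $\cL$. Fix $\bar\eta_1$ with $\bar q=q(\bar\eta_1)>0$, and put
\[B_r=\cO\cap\{x_1<r,\ |x'|<r,\ |\eta_1-\bar\eta_1|<r,\ |\eta'|<r^{3/2}\}.\]
Let $Y_r$ be the point with $x=(r/2,0)$ and $\eta=(\bar\eta_1,0)$. We choose a small $\theta>0$, then take $r$ small, and then $\e\leq\e(r)$. In $B_r$ we have $g=\bar qx_1+O(r^2)$, $g_{x_1}=\bar q+O(r)$ and $m=x_1+O(r^2)$.

Let $H$ be either $G-(\inf_{B_r}\Pi)g$ or $(\sup_{B_r}\Pi)g-G$. Then $H\geq0$ and $|\cL H|\leq Cr$ in $B_r$. Write $\hat Y=(x'/r,\eta_1/r,\eta'/r^{3/2})$ for the scaled tangential coordinates of a point $Y$, and fix $Y^*\in B_{\theta r}$. After scaling, $\cL$ is uniformly elliptic on $B_r\cap\{x_1>\theta r/2\}$. So the Harnack inequality gives
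\[H\geq6\theta r\mu\quad\mbox{on }\{x_1=\theta r,\ |\hat Y-\hat Y^*|\leq\tfrac12\},\qquad\mu:=\frac1{C}\frac{H(Y_r)}{g(Y_r)}-Cr^2.\]
On the set $\cO\cap\{x_1<\theta r,\ |\hat Y-\hat Y^*|<\frac12\}$, where $g\leq2\theta r$, consider
\[\underline H=g+\frac{g^2}{\theta r}-24\theta r|\hat Y-\hat Y^*|^2.\]
If $\theta$ was chosen small enough, then $\cL\underline H\geq1/r$. Moreover $\underline H\leq6\theta r$ on the face $x_1=\theta r$, and $\underline H\leq0$ on the rest of the boundary. If $\mu$ exceeds a large multiple of $r^2$, the maximum principle yields $H\geq\mu\underline H$, and so $H(Y^*)\geq\mu g(Y^*)$. Otherwise we simply use $H\geq0$. In both cases
\[\inf_{B_{\theta r}}H/g\geq C^{-1}H(Y_r)/g(Y_r)-Cr^2.\]
Adding these inequalities for the two choices of $H$, we obtain
\[\operatorname{osc}_{B_{\theta r}}\Pi\leq(1-C^{-1})\operatorname{osc}_{B_r}\Pi+Cr^2.\]
Hence $\limsup_{\e\to0}\operatorname{osc}_{B_r}\Pi$ tends to $0$ with $r$. Together with Step 1, this proves the first assertion, with
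\begin{equation}\label{Pi0}
q\Pi_0(\eta_1)=\lim_{x_1\to0}\frac1{x_1}\int_0^\infty(4\pi\tau)^{-(\ell-1)/2}p_\tau(x_1,\eta_1,0)\,d\tau.
\end{equation}
The convergence in \eqref{Pi0} is bounded.

Step 3. Concentration. For small $x_1$, consider the measure
\[d\nu=x_1^{-1}p_\tau(x_1,\eta_1,0)\,d\tau\,d\eta_1,\]
which does not depend on $\ell$. It has the following three properties, uniformly as $x_1\to0$.

(a) Its mass is at most a constant $C_2$. This follows from the proof of Lemma \ref{Gbound}, applied to the Green's function $\int p_\tau\,d\tau$ of $\cS$.

(b) For each $\tau_0\in(0,1)$ we have $\nu\{\tau\leq\tau_0\}\geq c_0(\tau_0)>0$. This is the parabolic Hopf lemma. Namely, let $r=\tau_0/8$, $|\eta_1^*|<r$, $\eta^*=(\eta_1^*,0)$ and $|\tau^*-\tau_0/2|<r$. Put $R_*^2=|\eta-\eta^*|^2+(\tau-\tau^*)^2$. For small $\theta$, the function $g_0+g_0^2/\theta-2\theta R_*^2/r^2$ is a subsolution of the heat equation in $\{0<g_0<\theta,\ 0<x_1<1,\ R_*<r\}$. It is nonpositive where $g_0=0$ or $R_*=r$, and $p_\tau$ has a positive lower bound where $g_0=\theta$. So $p_{\tau^*}(x_1,\eta^*)/x_1$ has a positive lower bound, which gives (b).

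(c) For every $\tau$ we have $\int\eta_1^2p_\tau\,d\eta_1\leq2\tau\int p_\tau\,d\eta_1$. Indeed, in the diffusion with kernel $p_\tau$, the coordinate $\eta_1$ is a Brownian motion of variance $2\tau$ that starts at $0$ and is independent of the other coordinates. Given the path of the other coordinates, survival up to time $\tau$ means that the path of $\eta_1$ lies in a symmetric convex set $\mathcal K$. Anderson's inequality \cite{An} says that, for a centered Gaussian process $\mathsf B$ and a fixed path $\mathsf e$, the probability that $\mathsf B+\eta_1\mathsf e\in\mathcal K$ is nonincreasing in $|\eta_1|$. We apply it to the Brownian bridge and a linear path. It shows that, as a function of $\eta_1$, $p_\tau$ is $e^{-\eta_1^2/4\tau}$ times a nonincreasing function of $|\eta_1|$. This proves (c).

For $j=(\ell-1)/2\geq1$, these properties give
\[\frac{\int\eta_1^2\tau^{-j}d\nu}{\int\tau^{-j}d\nu}\leq\frac{2\int\tau^{1-j}d\nu}{\int\tau^{-j}d\nu}\leq4\tau_0+\frac{2C_2(2\tau_0)^{1-j}}{c_0(\tau_0)\,\tau_0^{-j}}.\]
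We let $x_1\to0$ and use \eqref{Pi0}, noting that $\int q\Pi_0>0$ by (b). Then we let $\ell\to\infty$, and finally $\tau_0\to0$.
\end{proof}

\subsection{Localized perturbations}
We use the scaled variables
\[\hat m=m/\e,\qquad\hat x=x'/\rho,\qquad\hat\eta=\e^{-3/2}\eta_2,\qquad\vartheta=\e^{-1/2}(\eta_3,\dots,\eta_d),\]
where $\vartheta$ is absent if $d=2$. Fix a nonzero real function $\chi\in C_c^\infty(1,2)$, and put
\[W(\hat m,\hat\eta)=\int\chi(\xi)\operatorname{Ai}(\xi^{2/3}\hat m)\cos(\xi\hat\eta)\,d\xi,\]
where $\operatorname{Ai}$ is the Airy function. For $\hat m\geq0$, $W$ and its derivatives decay rapidly in $\hat\eta$ and faster than exponentially in $\hat m$. Let $\beta>0$.

\begin{lemma}{\textbf{[Solutions concentrated at the tip]}}\label{sol4}
For each real $a\in C_c^\infty(\R^{\ell-1})$ there is a solution of $\cL w=0$ in $C^\infty(\ol\cO)$, linear in $a$, of the form
\[w=\cos(\beta\eta_1)\big(a(\hat x)W(\hat m,\hat\eta)+\mathsf e(x,\hat\eta)\big),\]
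where
\[\sum_{j\leq2}|\partial_{\hat\eta}^j\mathsf e|+\e|D_x\mathsf e|\leq C\e^{3/2}(1+\hat\eta^2)^{-1}e^{-\hat m/3-|\hat x|}.\]
\end{lemma}
\begin{proof}
For $\xi\in[1,2]$ let $\cL_\xi=\Delta_x-\beta^2-\e^{-2}\xi^2\hat m$, and put $\Lambda=\exp(-\hat m/2-\sqrt{1+|\hat x|^2})$. Since $\hat m\geq1/2$ and $\Delta\Lambda\leq(\frac14+o(1))\e^{-2}\Lambda$, we have
\begin{equation}\label{Lambda}
\cL_\xi\Lambda\leq-\tfrac13\e^{-2}\hat m\Lambda\qquad\mbox{in $\cD$}.
\end{equation}
On the support of $a(\hat x)$ we have $|Dm|^2=1+O(\kappa m+\kappa^2)$ and $D_{x'}m=O(\kappa)$. By the Airy equation, $\cL_\xi\big(a(\hat x)\operatorname{Ai}(\xi^{2/3}\hat m)\big)$ and its $\xi$ derivatives are therefore bounded by
\[C\Big(\frac1{\rho^2}+\frac\kappa{\rho\e}+\frac{\kappa^2}{\e^2}\Big)\Lambda\leq C\e^{-1/2}\Lambda.\]
Let $\mathsf e_\xi$ solve $\cL_\xi(a\operatorname{Ai}+\mathsf e_\xi)=0$ in $\cD$, with $\mathsf e_\xi=0$ on $\partial\cD$. By \eqref{Lambda} and the maximum principle, $|\mathsf e_\xi|\leq C\e^{3/2}\Lambda$. Differentiating the equation in $\xi$, we get the same bound for $\partial_\xi^j\mathsf e_\xi$ by induction on $j$. As $\cD$ is convex, the gradient estimate for the Poisson equation on balls of radius $\e$ gives $|D_x\partial_\xi^j\mathsf e_\xi|\leq C\e^{1/2}\hat m\Lambda$. We set $\mathsf e=\int\chi\,\mathsf e_\xi\cos(\xi\hat\eta)\,d\xi$. Two integrations by parts in $\xi$ give the decay in $\hat\eta$.
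\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Let $w$ be as in Lemma \ref{sol4}, and put $\mathsf n=\e^{(d-1)/2}\rho^{\ell-1}$. Outside $T$ we have $\hat m\geq\e^{-1/4}$. By Lemma \ref{Gbound} and \eqref{bout}, this region contributes at least $-o(\mathsf n)$ to \eqref{Q}. In $T$ we pass to the scaled variables. By \eqref{qm} we have $1/q\leq2\hat m$ and $|\vartheta|^2\leq2\hat m$ there. So the decay of $w$ and the bound $\Pi\leq C$ allow us to use dominated convergence. Since $\kappa\rho^4+\kappa^2=o(\e)$, \eqref{mc} shows that
\[g/\e\to q\hat m-1-|\vartheta|^2/2.\]

We first compute the interior term. Here $F[w]=2(w_{\eta_1\eta_1}w_{\eta_2\eta_2}-w_{\eta_1\eta_2}^2)$, so
\[\e^3F[w]\to-2\beta^2a^2\big(\cos^2(\beta\eta_1)WW_{\hat\eta\hat\eta}+\sin^2(\beta\eta_1)W_{\hat\eta}^2\big).\]
We write $G=\Pi g$, apply Lemma \ref{conc4}, and integrate by parts in $\hat\eta$ in the limit. This gives
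\[\frac1{\mathsf n}\int_TGF[w]\to2\beta^2\|a\|_{L^2}^2\int I(q)\cos(2\beta\eta_1)\,\Pi_0\,d\eta_1,\]
where
\[I(q)=\int\big(q\hat m-1-|\vartheta|^2/2\big)_+W_{\hat\eta}^2\,d\hat m\,d\hat\eta\,d\vartheta.\]
The function $I$ is continuous and independent of $\ell$ and $\beta$. It satisfies $I(1)>0$ and $0\leq I(q)\leq qI(1)$.

We next estimate the boundary term. By \eqref{dg}, $\partial\cO\cap T$ is a graph over the variables $(x',\eta)$, and $Z=(1+o(1))q^2$ on it. Hence $d\omega=(1+o(1))q\Pi\,dx'd\eta$. We multiply the inequality of Lemma \ref{tip} by $\e$. The terms containing $C$ then carry one of the factors
\[\e\kappa,\qquad\frac\e{\kappa\rho^2}=\e^{1/20},\qquad\frac{\kappa\rho^6+\kappa^3}\e,\]
all of which tend to zero. In the limit, the first two terms are bounded in absolute value by
\[a^2\Big(\frac4q\big((1+\beta|\eta_1|)|W|+|\hat\eta W_{\hat\eta}|\big)|W_{\hat m}|+\frac{16\hat m}{q^2}W_{\hat m}^2\Big),\qquad\hat m=\frac{1+|\vartheta|^2/2}q.\]
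The integral of this expression in $(\hat\eta,\vartheta)$ is at most $C_0(1+\beta|\eta_1|)a^2$, where $C_0$ depends only on $d$ and $\chi$. Altogether,
\begin{equation}\label{final4}
\liminf_{\e\to0}\frac{Q[w]}{\mathsf n}\geq\|a\|_{L^2}^2\int\Big(2\beta^2\frac{I(q)}q\cos(2\beta\eta_1)-C_0(1+\beta|\eta_1|)\Big)q\Pi_0\,d\eta_1,
\end{equation}
uniformly for $a$ in a bounded subset of a finite dimensional space.

Now choose $\beta$ with $2\beta^2I(1)>C_0$. The function in the large parentheses is bounded, continuous, independent of $\ell$, and positive at $\eta_1=0$. By Lemma \ref{conc4} we can fix $\ell$ so large that the integral in \eqref{final4} is positive. Then, for any finite dimensional space of functions $a$ and small $\e$, $Q$ is positive definite on the corresponding solutions.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{s5}

\begin{proof}
Let $\ell=1$ if $k\geq7$, and let $\ell$ be given by Proposition \ref{p4} otherwise. Put $N_k=d+\ell$ and $p=n-N_k$. We denote the points of $\R^n$ by $(x,y,t)$, with $t\in\R^p$. After a dilation we may assume that $\Sigma\subset\{|t|<1/2\}$. Choose $\varphi\in C^\infty(\R^p)$ such that $\varphi\leq0$ on $\Sigma$ and $\{\varphi\leq2\}$ retracts onto $\Sigma$.

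Step 1. An approximate solution. By Propositions \ref{p3} and \ref{p4} there is a model of index at least $p+1$, which we now fix. Imposing one linear condition, we find solutions $w_t$, linear in $t\in\R^p$, such that $w_t(Y_0)=0$ and $Q[w_t]>0$ for $t\neq0$. The functions $z_t=z[w_t]$ are quadratic in $t$, and the quadratic form
\[S(t)=Q[w_t]+\big\langle(-D^2c(x_0))^{-1}D_xw_t(Y_0),D_xw_t(Y_0)\big\rangle\]
is positive definite. Fix $\alpha>0$ so small that $\chi=\frac12S+\alpha\varphi$ satisfies $D^2\chi>0$ on $\{|t|\leq2\}$.

Let $\cD'$ be a small neighborhood of $\ol\cD$. Extend the coefficients of $w_t$ and $z_t$ to functions in $C_c^\infty(\cD'\times\R^d)$. For small $\delta>0$ and $|t|\leq2\delta$, put
\[V(x,\eta,t)=v+w_t+\tfrac12z_t-\delta^2\chi(t/\delta),\qquad U(x,y,t)=\sup_\eta(y\cdot\eta-V),\]
and let
\[\Omega_\delta=\{x\in\cD',\ |t|<\delta,\ U<0\}.\]
The function $V$ is uniformly convex in $\eta$. So $U$ is smooth, $D_y^2U>0$, and $U(\cdot,t)$ is a smooth $O(\delta)$ perturbation of $U_0$. We have
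\[\Delta_xV+\det D^2_\eta V=\cL w_t+\tfrac12(\cL z_t+F[w_t])+O(\delta^3).\]
The first two terms on the right vanish on $\ol\cO$ with all their derivatives, so they are $O(\delta^3)$ within distance $C\delta$ of $\ol\cO$. By \eqref{red},
\begin{equation}\label{approx}
\cE[U]=1+O(\delta^3)\qquad\mbox{on $\ol\Omega_\delta$}.
\end{equation}
Furthermore $\min_yU=-V(x,0,t)$. The maximum of $V(\cdot,0,t)$ is attained at a single nondegenerate point, which depends smoothly on $t$. Taylor's formula gives the maximum value $c(x_0)+\frac12S(t)-\delta^2\chi(t/\delta)+O(\delta^3)$. Thus
\begin{equation}\label{depth}
\min_{x,y}U(x,y,t)=-c(x_0)+\alpha\delta^2\varphi(t/\delta)+O(\delta^3),
\end{equation}
and the minimum is attained at a point $(x(t),y(t))$ that depends continuously on $t$.

Step 2. Convexity of $\Omega_\delta$. We apply \eqref{leg} with $(x,t)$ in place of $x$. Up to errors $O(\delta)$, the tangent spaces of $\{U=0\}$ consist of the vectors $(X,\zeta,\tau)$ with
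\[Dg\cdot(X,\zeta)=-(w_\tau-\eta\cdot D_\eta w_\tau)\]
at a point of $\partial\cO$, and $D^2U$ is the form
\[\cB(X,\zeta)-2D_xw_\tau\cdot X-z_\tau+D^2\chi(t/\delta)(\tau,\tau).\]
Since $z_\tau=b[w_\tau]$ on $\partial\cO$, \eqref{b} shows that this form is at least $D^2\chi(t/\delta)(\tau,\tau)$. For $\tau=0$ it equals $\cB$. So it is positive definite, and by compactness uniformly so. Hence, for small $\delta$, the hypersurface $\{U=0\}$ has positive second fundamental form. The set $\Omega_\delta$ is connected and locally convex at each boundary point, and therefore it is convex. We choose a smooth uniformly convex domain $\Omega'\Subset\Omega_\delta$ that contains all points of $\Omega_\delta$ at distance at least $\delta^3$ from $\partial\Omega_\delta$.

Step 3. Stretching the domain. Let $\gamma(t)\geq0$ be smooth, with $\gamma=0$ for $|t|\leq\delta/2$ and $\gamma\geq\max_{\ol\Omega_\delta}|U|$ for $|t|\geq3\delta/4$. For a large constant $C$, independent of $\delta$, put
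\[U^-=(1+C\delta^3)U,\qquad U^+=(1-C\delta^3)U+C\delta^3+\gamma(t).\]
Since $|DU|$ is bounded independently of $\delta$, we have $U^-\leq0\leq U^+$ on $\partial\Omega'$. The operator $\cE$ contains no $t$ derivatives, so \eqref{approx} gives $\cE[U^-]>1>\cE[U^+]>0$ on $\ol{\Omega'}$.

For $r>0$ let $\Omega=\{(x,ry,t/r):(x,y,t)\in\Omega'\}$, which is smooth and uniformly convex. To a function $\Phi$ on $\Omega'$ we associate the function
\[\Phi^r(x,ry,t/r)=r^{2d/k}\Phi(x,y,t)\]
on $\Omega$. Expanding in principal minors, we find as $r\to0$
\begin{align*}
\sigma_j(D^2\Phi^r)&=r^{2dj/k-2j}\big(\sigma_j(D_y^2\Phi)+O(r^2)\big),\qquad1\leq j\leq d,\\
\sigma_k(D^2\Phi^r)&=\cE[\Phi]+O(r^2).
\end{align*}
So, for $r$ small depending on $\delta$, the functions $(U^-)^r$ and $(U^+)^r$ are admissible, and they are a subsolution and a supersolution of \eqref{main}. Write the admissible solution as $u=\tilde u^r$. By the comparison principle, $U^-\leq\tilde u\leq U^+$. In particular,
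\begin{equation}\label{sand}
\tilde u\geq U-C\delta^3\ \mbox{ in $\Omega'$},\qquad\tilde u\leq U+C\delta^3\ \mbox{ in $\Omega'\cap\{|t|\leq\delta/2\}$}.
\end{equation}

Step 4. The sublevel set. Let $\mathcal A=\{\tilde u\leq-c(x_0)+\alpha\delta^2\}$. This is a linear image of a set $\{u\leq L\}$ with $L<0$. For small $\delta$, \eqref{depth} and \eqref{sand} show that
\[\iota(\tau)=(x(\delta\tau),y(\delta\tau),\delta\tau)\]
embeds $\Sigma$ in $\mathcal A$, and that $(x,y,t)\mapsto t/\delta$ maps $\mathcal A$ into $\{\varphi\leq2\}$. Composing the latter map with the retraction onto $\Sigma$, and then with $\iota$, we obtain a retraction of $\mathcal A$ onto $\iota(\Sigma)$.

Finally, the preimages of the components of $\iota(\Sigma)$ under this retraction are disjoint nonempty compact sets that are relatively open in $\mathcal A$. The minimum of $\tilde u$ over each of them is a local minimum of $\tilde u$ in $\Omega'$. So $\{u\leq L\}$ has at least as many components as $\Sigma$, and $u$ has at least that many local minima.
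\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We carry out Steps 1 and 2 with $\ell=p=1$ and $\varphi(t)=-t^2$. The sections $K_t=\{U(\cdot,t)<0\}\subset\R^k$ are smooth and uniformly convex. For $\ell=1$ the operator $\cE$ is the Monge-Amp\`ere operator, and $U(\cdot,t)$ is convex on $K_t$ because $D^2_yU>0$ and $\cE[U]>0$. By \eqref{approx}, \eqref{depth} and the comparison principle,
\[\|u_{K_t}\|_\infty=c(x_0)+\alpha t^2+O(\delta^3).\]
Take $K=K_{\delta/2}$ and $K'=K_{-\delta/2}$. Since $\Omega_\delta$ is convex, $(K+K')/2\subset K_0$, and so $\|u_{(K+K')/2}\|_\infty\leq\|u_{K_0}\|_\infty$. The corollary follows for small $\delta$.
\end{proof}

\end{document}
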